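# Boundary-layer bubbles for the sinh–Poisson equation with Robin condition: the disc is the only exceptional domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Delta u+\varepsilon^2(e^u-e^{-u})=0$ in a smooth bounded planar domain, with $\partial_\nu u+\lambda u=0$ on the boundary and $\lambda$ large. On every domain other than a disc, and for all $p,q$, we construct solutions with $p$ positive and $q$ negative bubbles at distance of order $1/\lambda$ from the boundary. The parameter $\varepsilon$ need only be bounded. On a disc, for small $\varepsilon$, such solutions exist exactly when $pq=0$ or $p=q$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer normal $\nu$. We consider
$$\Delta u+\varepsilon^2(e^u-e^{-u})=0\ \text{ in }\Omega,\qquad \partial_\nu u+\lambda u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

### Known results

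Dávila, Kowalczyk and Montenegro [4] showed that, for large $\lambda$, the regular part of the Robin Green function has critical points at distance of order $1/\lambda$ from $\partial\Omega$. Dávila and Topp [6] used this to construct solutions of the Liouville equation concentrating in that layer. See [12] for a related problem with large exponent, and [2, 3] for interior sign-changing bubbles under the Dirichlet condition.

To our knowledge, the best results for (1.1) are those of Figueroa, Iturriaga and Topp [10]. They assume that $\lambda$ is large and $\varepsilon\lambda^\alpha\le\varepsilon_0$ with $\alpha>16$, and they obtain:

* two bubbles of opposite sign on the axis, if $\Omega$ has an axis of symmetry (their Theorem 1.1);
* bubbles of arbitrary signs, at most one per boundary component, if $\Omega$ is multiply connected (their Theorem 1.2).

### New results

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$, let $\hat x$ be the nearest boundary point, and let $\kappa$ be the curvature of $\partial\Omega$ (positive for a disc). Let $G$ be the Robin Green function, $-\Delta G(\cdot,y)=8\pi\delta_y$, and put $H(x,y)=G(x,y)+4\log|x-y|$. As in [4, 10], set
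$$h(\theta)=-4\log(2\theta)+8\int_0^\infty e^{-t}\log(2\theta+t)\,dt .$$
The function $\theta h'(\theta)=4-8\int_0^\infty e^{-2\theta t}(1+t)^{-2}dt$ increases from $-4$ to $4$ with positive derivative. So $h$ has a unique minimum point $\theta_0$, and $h''(\theta_0)>0$. Define
$$8\bar\delta^2=\varepsilon^2\lambda^{-4}e^{h(\theta_0)},\qquad \mathcal B_\xi(x)=H(x,\xi)-2\log(\bar\delta^2+|x-\xi|^2).$$

**Definition.** A solution $u$ of (1.1) is an *$\eta$-layer solution* with centres $\xi_1,\dots,\xi_m$ and signs $a_1,\dots,a_m\in\{\pm1\}$ if
$$|\lambda d(\xi_j)-\theta_0|\le\eta,\qquad \lambda|\xi_i-\xi_j|\ge\eta^{-1}\ \ (i\ne j),\qquad \Big\|u-\sum_j a_j\mathcal B_{\xi_j}\Big\|_\infty\le\eta .$$
It has *type $(p,q)$* if $p$ signs are positive and $q$ are negative.

As $\eta\to0$ and $\lambda\to\infty$ with $\varepsilon$ bounded, $a_ju(\xi_j)\to+\infty$ and $-\Delta u$ concentrates mass $8\pi a_j$ at $\xi_j$.

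**Theorem 1.** Let $p,q\ge0$ be integers with $p+q\ge1$.

(a) Suppose that $\Omega$ is not a disc, or that $pq(p-q)=0$. For all $E,\eta>0$ there is $\lambda_0$ such that (1.1) has an $\eta$-layer solution of type $(p,q)$ whenever $\lambda\ge\lambda_0$ and $0<\varepsilon\le E$.

(b) Suppose that $\Omega$ is a disc and $pq(p-q)\ne0$. There is $\eta>0$ such that (1.1) has no $\eta$-layer solution of type $(p,q)$ when $\varepsilon\le\eta$ and $\lambda\ge1/\eta$.

This follows from two more precise results. A *peak* is either a component of $\partial\Omega$, or a closed arc $A\subset\partial\Omega$ with $\kappa<\max_A\kappa$ at both endpoints.

**Theorem 2.** Let $E,\eta>0$. In each case below there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $0<\varepsilon\le E$, problem (1.1) has an $\eta$-layer solution with signs $a_j$ and centres as described.

(A) *Clusters.* Let $A_1,\dots,A_m$ be peaks, not necessarily distinct, with $A_i\cap A_j=\emptyset$ whenever $a_i\ne a_j$. Then $\hat\xi_j\in A_j$ and $\kappa(\hat\xi_j)\ge\max_{A_j}\kappa-\eta$.

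(B) *Alternating chains.* Let $m$ be even, $a_j=(-1)^j$, and let $\Gamma$ be any component of $\partial\Omega$. Then $\hat\xi_1,\dots,\hat\xi_m$ lie on $\Gamma$ in cyclic order.

(C) *Symmetric domains.* Let $P_1,\dots,P_m\in\partial\Omega$ be distinct points on an axis of symmetry of $\Omega$, and let the signs be arbitrary. Then $\xi_j$ lies on the axis and $\hat\xi_j=P_j$.

**Theorem 3.** Let $\Omega$ be a disc and $m\ge1$. There is $\eta>0$ such that, for $\varepsilon\le\eta$ and $\lambda\ge1/\eta$, the signs of every $\eta$-layer solution with $m$ centres are either all equal or alternate around the circle.

Thus we remove the symmetry and topological hypotheses of [10] and the restriction on the number of bubbles. We also replace $\varepsilon\lambda^\alpha\le\varepsilon_0$ by $\varepsilon\le E$. In particular $\varepsilon$ may be any fixed positive number, even one for which $2\varepsilon^2$ is a Dirichlet eigenvalue. Parts (C) and (A) contain the two theorems of [10] in this larger range. Part (B) is a saddle-point construction of the kind asked for in the introduction of [10].

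The reduction follows the scheme of [7, 9]. Finding clusters by maximizing a reduced energy is an idea from the Neumann spike problem [11]. Alternating boundary bubbles occur for a different problem in [5].

**Conventions.** Arguing by contradiction, it suffices to work along an arbitrary sequence with $\lambda\to\infty$ and $\varepsilon\to\varepsilon_*\in[0,\infty)$. All statements hold far enough along this sequence, and $C$, $c$, $O(\cdot)$, $o(\cdot)$ are uniform in the other variables. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and put
$$f(u)=2\varepsilon^2\sinh u,\quad F(u)=2\varepsilon^2(\cosh u-1),\quad \sigma=\varepsilon/\lambda,\quad \Lambda=|\log\sigma|,\quad s=\tfrac{40}{39}.$$

## 2. The Green function

Let $\mathcal Ru=u+\lambda^{-1}\partial_\nu u$. Let $\mathcal G$ and $\mathcal G_D$ be the inverses of $-\Delta$ with the Robin and Dirichlet conditions. At a boundary maximum of $z$ we have $z\le\mathcal Rz$. Hence harmonic functions satisfy
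$$\min_{\partial\Omega}\mathcal Rz\le z\le\max_{\partial\Omega}\mathcal Rz. \tag{2.1}$$
The same argument gives comparison on subdomains, with Dirichlet data on the part of the boundary inside $\Omega$. In particular $G$ is positive and decreases with $\lambda$. Comparison with $\lambda=1$, (2.1) and elliptic regularity give
$$\|\mathcal Gg\|_\infty\le C\|g\|_s,\qquad \lambda\|\mathcal Gg-\mathcal G_Dg\|_\infty+\|\mathcal G_Dg\|_{C^1}\le C\|g\|_\infty. \tag{2.2}$$

Identify $\mathbb R^2$ with $\mathbb C$. The Green function of the upper half-plane with $\lambda=1$ and pole $\mathrm i\theta$ is
$$\gamma_\theta(z)=-4\log|z-\mathrm i\theta|-4\log|z+\mathrm i\theta|+8\int_0^\infty e^{-t}\log|z+\mathrm i\theta+\mathrm it|\,dt .$$
Indeed, integration by parts gives $\gamma_\theta=\partial_2\gamma_\theta$ on $\mathbb R$. The $\log|z|$ terms cancel at infinity, so $\gamma_\theta=O(1/|z|)$ there in the sector $\operatorname{Im}z\ge-2|\operatorname{Re}z|$. Thus $\gamma_\theta>0$ in the upper half-plane, and interior estimates give
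$$|\nabla^n\gamma_\theta(z)|\le C(1+|z|)^{-1-n}\quad(n\le2)\qquad\text{if }\operatorname{Im}z\ge-|\operatorname{Re}z|,\ |z-\mathrm i\theta|\ge\theta/2. \tag{2.3}$$
Expanding the logarithms gives
$$\ell^2\gamma_\theta(\ell+\mathrm i\theta')\to8(1+\theta)(1+\theta')\quad\text{as }\ell\to\infty. \tag{2.4}$$
Both statements are locally uniform in $\theta,\theta'>0$.

Let $\Sigma=\{x\in\Omega:\theta_0/2\le\lambda d(x)\le2\theta_0\}$.

**Lemma 4.** Let $\xi,\xi'\in\Sigma$, $\theta=\lambda d(\xi)$, $\theta'=\lambda d(\xi')$ and $x\in\bar\Omega$.

(a) $H(x,\xi)=4\log(|x-\xi|+\lambda^{-1})+O(1)$.

(b) $G(x,\xi)\le C/(\lambda|x-\xi|)$.

(c) $G(\xi',\xi)\le C_\rho\lambda^{-2}$ if $|\xi-\xi'|\ge\rho$, for fixed $\rho>0$.

(d) $H(\xi,\xi)=-4\log\lambda+h(\theta)+\lambda^{-1}\kappa(\hat\xi)h_1(\theta)+o(\lambda^{-1})$, where $h_1(\theta)=\frac12\theta^2h'(\theta)-4\theta$.

(e) Suppose that $\lambda|\xi-\xi'|\ge\theta_0$, and that $\hat\xi,\hat\xi'$ lie on the same component at arclength distance $\ell/\lambda$. Then $G(\xi',\xi)=\gamma_\theta(\ell+\mathrm i\theta')+o(1)$.

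In particular, for $\lambda|\xi-\xi'|\ge\theta_0$, we have $G(\xi',\xi)\to0$ if and only if $\lambda|\xi-\xi'|\to\infty$. Part (d) is due to [4]; we include a short proof.

*Proof.* Fix $R_0$ such that $\Omega$ has exterior tangent discs of radius $2R_0$. For $P\in\partial\Omega$, let $D_P$ be the disc with centre $z_P=P+R_0\nu(P)$ and radius $R_1=R_0-2/\lambda$. It lies at distance $2/\lambda$ from $\Omega$. A positive harmonic function $\beta$ outside $D_P$ therefore satisfies $|\nabla\beta|\le\lambda\beta$ on $\partial\Omega$, and so $\mathcal R\beta\ge0$.

Take $P=\hat\xi$ and $\zeta=P+2\nu(P)/\lambda\in\partial D_P$. On $\bar\Omega$ we have $|x-\zeta|\asymp|x-\xi|+\lambda^{-1}$. Applying (2.1) to $H(\cdot,\xi)-4\log|\cdot-\zeta|$ gives (a).

The Poisson kernel $\beta=(|x-z_P|^2-R_1^2)/|x-\zeta|^2$ is at most $C/|x-\zeta|$ in $\Omega$. On the circle $|x-\xi|=d(\xi)/2$ we have $\beta\ge c\lambda$, and $G(\cdot,\xi)\le C$ by (a). Comparison gives (b) outside this circle. Inside it, (b) follows from (a).

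Next use the barrier $\beta=\log(|x-z_P|/R_1)$, which is at least $c_\rho$ on $\bar\Omega\cap\partial B(P,\rho)$. It shows the following. If $z$ is harmonic in $\Omega\cap B(P,\rho)$, with $|z|\le A$ on the circular part of the boundary and $|\mathcal Rz|\le A'$ on the rest, then
$$|z(x)|\le A'+C_\rho A\,(|x-P|+\lambda^{-1}). \tag{2.5}$$
Applying this to $G(\cdot,\xi)$ in $B(\hat\xi',\rho/2)$ and using (b) gives (c).

For (d) and (e), choose coordinates with $\hat\xi=0$ and $\xi=\mathrm i\theta/\lambda$. Near $0$ the boundary is $x_2=\kappa x_1^2/2+O(|x_1|^3)$, where $\kappa=\kappa(\hat\xi)$. Put $\Phi(x)=x-\mathrm i\kappa x^2/2$. On $\partial\Omega$ near $0$,
$$\operatorname{Im}\Phi=O(|x|^3),\qquad \Phi'\nu=-\mathrm i+O(|x|^2).$$
Also $\lambda\Phi(\xi)=\mathrm i\tilde\theta$, where $\tilde\theta=\theta+\kappa\theta^2/(2\lambda)$.

For small fixed $\rho$, let $\tilde G=\gamma_{\tilde\theta}(\lambda\Phi)$ on $\Omega\cap B(0,\rho)$. Then $G(\cdot,\xi)-\tilde G$ is harmonic, and it is $O_\rho(1/\lambda)$ on $|x|=\rho$. On $\partial\Omega$, (2.3) gives
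$$|\mathcal R\tilde G|\le C\frac{\lambda|x|^3+|x|^2}{(1+\lambda|x|)^2}\le \frac{C\rho}\lambda .$$
By (2.5),
$$|G(x,\xi)-\tilde G(x)|\le C\rho\lambda^{-1}+C_\rho\lambda^{-1}(|x|+\lambda^{-1}).$$
The regular part of $\tilde G$ at $\xi$ is $h(\tilde\theta)-4\log\lambda-4\log(1+\kappa\theta/\lambda)$. Since $\rho$ is arbitrary, (d) follows. Taking $x=\xi'$ gives (e) for bounded $\ell$. If $\ell\to\infty$, both $G(\xi',\xi)$ and $\gamma_\theta(\ell+\mathrm i\theta')$ tend to $0$. ∎

## 3. Linear theory

Call $\xi=(\xi_1,\dots,\xi_m)\in\Sigma^m$ *admissible* if $\lambda|\xi_i-\xi_j|\ge\theta_0$ for $i\neq j$. Put $\theta_j=\lambda d(\xi_j)$, $r_j=|x-\xi_j|$ and $B_j=B(\xi_j,\theta_0/(8\lambda))$. The doubled discs $2B_j$ are disjoint and lie in $\Omega$.

Let $\delta_j\asymp\varepsilon\lambda^{-2}$, so that $\lambda\delta_j\asymp\sigma$ and $\delta_j\ge c\sigma^2$. Define
$$W_j=\frac{8\delta_j^2}{(\delta_j^2+r_j^2)^2},\qquad Z_{0j}=\frac{\delta_j^2-r_j^2}{\delta_j^2+r_j^2},\qquad Z_{nj}=\frac{4\delta_j(x-\xi_j)_n}{\delta_j^2+r_j^2}\quad(n=1,2),$$
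and put $W=\sum_jW_j$ and $U_j=\mathcal GW_j$. We have $-\Delta Z_{nj}=W_jZ_{nj}$ for $n=0,1,2$. By (2.1), uniformly in $\Omega$,
$$\begin{gathered}U_j=H(\cdot,\xi_j)-2\log(\delta_j^2+r_j^2)+O(\sigma^2),\\ \mathcal G(W_jZ_{0j})=1+Z_{0j}+O(\sigma^2),\qquad \mathcal G(W_jZ_{nj})=Z_{nj}+O(\sigma)\quad(n=1,2).\end{gathered} \tag{3.1}$$
In particular $0\le U_j\le C\Lambda$. By scaling,
$$\begin{gathered}\|W_j\|_s\le C\sigma^{-1/10},\qquad \|\lambda r_jW_j\|_s\le C\sigma^{9/10},\\ \int(\lambda r_j)^\alpha W_j\le C\sigma^\alpha\quad(\alpha=0,1,\tfrac32),\qquad \int_{\mathbb R^2\setminus B_j}W_j\le C\sigma^2.\end{gathered} \tag{3.2}$$
Let $c_*=\int_{\mathbb R^2}W_jZ_{1j}^2$, a positive universal constant.

Put $\mu=2\varepsilon_*^2$ and $K=\{v\in H_0^1(\Omega):-\Delta v=\mu v\}$. This space is finite-dimensional and may be $\{0\}$. A *multiplier* is a function
$$Y=k+\sum_{j=1}^m\sum_{n=1}^2c_{nj}W_jZ_{nj},\qquad k\in K,$$
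and we set $|Y|=\|k\|_2+\sum|c_{nj}|$. Let $X$ be the space of $\phi\in C(\bar\Omega)$ that are $L^2$-orthogonal to all multipliers.

**Lemma 5.** Suppose that $\|b-\mu\|_\infty=o(1)$. For each $g\in L^s(\Omega)$ there are a unique $\phi\in X$ and a unique multiplier $Y$ with
$$\phi=\mathcal G\big((W+b)\phi+g+Y\big).$$
They satisfy $\|\phi\|_\infty+|Y|\le C\Lambda\|g\|_s$ and
$$c_*c_{nj}=-\int gZ_{nj}+O(\sigma A),\qquad A=\|\phi\|_\infty+|Y|+\|g\|_1 . \tag{3.3}$$
If $m=0$, the bound holds without the factor $\Lambda$.

*Proof. Step 1: the multipliers and the masses.* Put $S=(W+b)\phi+g+Y$, so that $\|S\|_1\le CA$. By symmetry of $\mathcal G$,
$$\int W_jZ_{nj}\phi=\int S\,\mathcal G(W_jZ_{nj}).$$
Insert (3.1); the term $\int W_jZ_{nj}\phi$ cancels. The functions $Z_{1j}$, $Z_{2j}$ and $1+Z_{0j}$ are bounded, are $O(\sigma)$ outside $B_j$, and are $O(\sigma)$ in $L^1$. Using (3.2) and parity on $B_j$, we obtain (3.3) for $n=1,2$. For $n=0$ we obtain
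$$\int W_j\phi=O(\|g\|_1+\sigma A).$$

Suppose the a priori bound fails. Then, along a subsequence, $\|\phi\|_\infty+|Y|=1$ and $\Lambda\|g\|_s\to0$. Hence $c_{nj}\to0$, and
$$\bar\phi_j:=\int_{B_j}W_j\phi\Big/\int_{B_j}W_j=o(1/\Lambda).$$

*Step 2: the cores.* Write $\hat W,\hat Z_n$ for the functions above with centre $0$ and $\delta=1$. By elliptic estimates, a subsequence of $\phi(\xi_j+\delta_j\,\cdot)$ converges locally uniformly to a bounded solution of $\Delta\psi+\hat W\psi=0$ in $\mathbb R^2$. Such solutions are spanned by $\hat Z_0,\hat Z_1,\hat Z_2$ [1]. Since $\phi\in X$, the limit is $\alpha_j\hat Z_0$ for some $\alpha_j\in\mathbb R$.

The function $\varrho_j=W_j(\phi-\bar\phi_j)1_{B_j}$ has integral zero. By (2.2), (3.2) and $U_j\le C\Lambda$, we have $\mathcal G(W_j\phi)=\mathcal G\varrho_j+o(1)$. The Newtonian potential $N_j$ of $\varrho_j$ satisfies $|\mathcal RN_j|\le C\int\lambda r_j|\varrho_j|\le C\sigma$ on $\partial\Omega$. So $\mathcal G\varrho_j=N_j+o(1)$.

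The rescaled densities $\delta_j^2\varrho_j(\xi_j+\delta_jy)$ have integral zero, are bounded by $C(1+|y|)^{-4}$, and converge pointwise to $\alpha_j\hat W\hat Z_0$. After multiplication by $(1+|y|)^2$ they therefore converge in $L^2(\mathbb R^2)$. Since
$$\Big|\log\frac{|z-y|}{1+|z|}\Big|\le\log(1+|y|)+\log\Big(1+\frac1{|z-y|}\Big),$$
the Cauchy–Schwarz inequality shows that their potentials converge uniformly in $z\in\mathbb R^2$. The potential of $\hat W\hat Z_0$ is $1+\hat Z_0$, because both vanish at infinity and have the same Laplacian. With (2.2), we conclude that
$$\phi=\sum_j\alpha_j(1+Z_{0j})+\mathcal G_D(\mu\phi+k)+o(1)\quad\text{uniformly in }\Omega .$$
At $\xi_j$ the $\mathcal G_D$ term is $O(1/\lambda)$. Evaluating there gives $\alpha_j=2\alpha_j$, so $\alpha_j=0$.

*Step 3: the outer region.* Now $\phi=\mathcal G_D(\mu\phi+k)+o(1)$. When $m=0$ this follows directly from $\|g\|_s\to0$. By compactness, a subsequence of $(\phi,k)$ converges uniformly to some $(\phi_*,k_*)\ne(0,0)$ with
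$$\phi_*\in H^1_0(\Omega),\qquad \phi_*\perp K,\qquad -\Delta\phi_*=\mu\phi_*+k_*.$$
Testing with $k_*$ gives $k_*=0$. Then $\phi_*\in K\cap K^\perp=\{0\}$, a contradiction.

Finally, the equation and the orthogonality conditions form a compact perturbation of the identity on $C(\bar\Omega)\times\mathbb R^{2m+\dim K}$. Existence follows from the Fredholm alternative. ∎

## 4. The reduction

The energy of (1.1) is $J(u)=\frac12\|u\|_\lambda^2-\int_\Omega F(u)$, where $\|u\|_\lambda^2=\int_\Omega|\nabla u|^2+\lambda\int_{\partial\Omega}u^2$.

### 4.1. The resonant modes

Choose a sequence $\tau\to0$ with $\tau\ge\lambda^{-1/5}$ and $|2\varepsilon^2-\mu|=o(\tau^2)$.

**Lemma 6.** For $v\in K$ with $\|v\|_2\le\tau$ there are $w=w_v$ and $k_v\in K$, smooth in $v$, such that $w=\mathcal G(f(w)+k_v)$ and
$$\|w-v\|_\infty+\|k_v\|_\infty\le C\tau^3,\qquad |w|\le C\tau(d+\lambda^{-1}),\qquad J(w)=o(1).$$
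The derivative of $w$ in a unit direction $v'\in K$ is $v'+o(1)$ in $L^\infty$. If $\|v\|_2=\tau$, then $\int k_vv\le-c\tau^4$.

*Proof.* If $K=\{0\}$, take $w=0$. Otherwise $\mu>0$. Put $\tilde v=\mu\mathcal Gv=v+O(\tau/\lambda)$ and seek $w=\tilde v+z$ with $z\perp K$. The equation becomes $z=\mathcal G(\mu z+g+k_v)$, where
$$g=f(\tilde v+z)-\mu(\tilde v+z)+\mu(\tilde v-v).$$
For $\|z\|_\infty\le\tau$ we have $g=O(\tau^3)$, and the derivatives of $g$ in $z$ and $v$ are $O(\tau^2)$. Lemma 5 with $m=0$, the contraction principle and (2.2) give all assertions but the last.

For the last, use $\mu\int wv=\int(f(w)+k_v)\tilde v$. This gives
$$\int k_vv=\int(\mu w-f(w))v+O(\tau^2/\lambda)=-\frac\mu6\int v^4+o(\tau^4).\qquad∎$$

### 4.2. The approximate solution and its correction

For admissible $\xi$ and $\|v\|_2\le\tau$, define
$$\psi_j=H(\cdot,\xi_j)+\sum_{i\ne j}a_ia_jG(\cdot,\xi_i)+a_jw,\qquad 8\delta_j^2=\varepsilon^2e^{\psi_j(\xi_j)},$$
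$$U=\sum_ja_jU_j,\qquad V=w+U,\qquad \varphi(\xi)=\sum_jH(\xi_j,\xi_j)+\sum_{i\ne j}a_ia_jG(\xi_i,\xi_j).$$
The last sum is over ordered pairs.

By Lemma 4, $\psi_j+4\log\lambda$ is bounded on $2B_j$, and so is $\Delta\psi_j$. Hence $\delta_j\asymp\varepsilon\lambda^{-2}$. Interior estimates and the symmetry of $G$ give
$$|\nabla\psi_j(\xi_j)|+|\nabla_\xi\log\delta_j|\le C\lambda,\qquad \nabla\psi_j(\xi_j)=\tfrac12\nabla_{\xi_j}\varphi+O(\tau).$$
On $B_j$, (3.1) gives $\varepsilon^2e^{a_jV}=W_j\exp(\psi_j-\psi_j(\xi_j)+O(\sigma^2))$. By interior $C^{1,1/2}$ estimates, on $B_j$,
$$\varepsilon^2e^{a_jV}=W_j\Big(1+\nabla\psi_j(\xi_j)\cdot(x-\xi_j)+O\big((\lambda r_j)^{3/2}+\sigma^2\big)\Big),\qquad \varepsilon^2e^{-a_jV}=O(\varepsilon^2). \tag{4.1}$$
On $\Omega'=\Omega\setminus\bigcup_jB_j$, Lemma 4(b) gives $|U|\le C\omega$, where
$$\omega=\sum_j(1+\lambda r_j)^{-1},\qquad \|\omega\|_s\le C/\lambda,\qquad \|\omega\|_2^2\le C\lambda^{-2}\log\lambda .$$

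Put $b=f'(w)$, $R=f(V)-f(w)-\sum_ja_jW_j$ and $Q=f'(V)-W-b$. The preceding estimates give, throughout $\Omega$,
$$|R|+|Q|\le C\sum_jW_j(\lambda r_j+\sigma^2)+C\varepsilon^2\omega .$$
By (3.2) and $\varepsilon^2/\lambda\le C\sigma$,
$$\begin{gathered}\|R\|_s+\|Q\|_s\le C\sigma^{9/10},\qquad \|R\|_1+\|Q\|_1\le C\sigma,\\ \|f'(V)\|_s\le C\sigma^{-1/10},\qquad \|f'(V)\|_1\le C.\end{gathered} \tag{4.2}$$

We seek $u=V+\phi$, with $\phi\in X$, and a multiplier $Y$ such that
$$u=\mathcal G(f(u)+k_v+Y). \tag{4.3}$$
This is the equation of Lemma 5 with $g=R+N(\phi)$, where
$$N(\phi)=f(V+\phi)-f(V)-(W+b)\phi.$$
On the ball $\|\phi\|_\infty\le\sigma^{4/5}$ we have $|N'(\phi)|\le|Q|+C\sigma^{4/5}f'(V)$. So $N:L^\infty\to L^s$ has Lipschitz constant $O(\sigma^{7/10})=o(1/\Lambda)$ there. The contraction principle gives a unique solution in this ball, and
$$\|\phi\|_\infty+|Y|\le C\Lambda\sigma^{9/10}=o(\sigma^{4/5}),\qquad \|N(\phi)\|_1\le C\sigma^{8/5}. \tag{4.4}$$
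By the same Lipschitz bound, the linearization of the system in $(\phi,Y)$ is invertible. The implicit function theorem shows that $u$ depends smoothly on $(\xi,v)$ in a neighbourhood of the parameter set. Define $\mathcal J(\xi,v)=J(u)$.

**Proposition 7.** For admissible $\xi$ and $\|v\|_2\le\tau$:

(i) $\mathcal J=C_\varepsilon+J(w_v)-4\pi\varphi(\xi)+o(\lambda^{-1})$, where $C_\varepsilon=8\pi m(\log8-2-2\log\varepsilon)$.

(ii) If $\nabla\mathcal J(\xi,v)=0$, then $u$ solves (1.1).

(iii) $\nabla_\xi\mathcal J=-4\pi\nabla\varphi+o(\lambda)$.

(iv) $v\cdot\nabla_v\mathcal J<0$ if $\|v\|_2=\tau$.

*Proof.* (i) Since $\phi$ is orthogonal to all multipliers,
$$J'(V)\phi=-\int R\phi,\qquad \|\phi\|_\lambda^2=\int\big(R+f(V+\phi)-f(V)\big)\phi .$$
Taylor's formula, (4.2) and (4.4) give $J(u)=J(V)+O(\sigma^{8/5})$. Next,
$$\|V\|_\lambda^2=\|w\|_\lambda^2+2\sum_ja_j\int W_jw+\sum_j\int W_ja_jU,\qquad \int W_jw=O(\tau/\lambda).$$
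On $B_j$ we have $a_jU=-2\log(\delta_j^2+r_j^2)+(\psi_j-a_jw)+O(\sigma^2)$, and $\psi_j-a_jw$ is harmonic. Use the mean value property and $\int\hat W=\int\hat W\log(1+|y|^2)=8\pi$. This gives
$$\int W_ja_jU=-32\pi\log\delta_j-16\pi+8\pi\psi_j(\xi_j)+O(\sigma^2\Lambda+\tau/\lambda).$$
The linear term in (4.1) is odd, so $\int_{B_j}(F(V)-F(w))=8\pi+O(\sigma^{3/2})$. On $\Omega'$ we have $|F(V)-F(w)|\le C(\tau\omega+\omega^2)$, whose integral is $o(1/\lambda)$. Now (i) follows from the definition of $\delta_j$, from $\sum_j\psi_j(\xi_j)=\varphi+O(\tau/\lambda)$, and from $\sigma\le C/\lambda$.

(ii) By (4.3), $\partial\mathcal J=\int(k_v+Y)\,\partial u$ for every parameter derivative $\partial$. Let $\partial_{nj}=\delta_j\,\partial/\partial(\xi_j)_n$. Let $\partial_l$ be the derivative along $v_l$, where $(v_l)$ is an orthonormal basis of $K$.

At fixed $\delta_j$ we have $\partial_{nj}W_j=W_jZ_{nj}$, while $\delta_j\partial_{\delta_j}W_j=-2W_jZ_{0j}$. Moreover $\partial_{nj}\log\delta_i=O(\sigma)$ and $\partial_l\log\delta_i=o(1)$. So (3.1) and Lemma 6 give, uniformly in $\Omega$,
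$$\partial_{nj}V=a_jZ_{nj}+O(\sigma),\qquad \partial_lV=v_l+o(1).$$
Let $Y'$ be one of the basic multipliers $W_jZ_{nj}$, $v_l$. Differentiating $\int Y'\phi=0$ gives $\int Y'\partial\phi=-\int\phi\,\partial Y'$. This is $o(1)$, since $\|\partial Y'\|_1\le C$, and it is zero when $Y'=v_l$.

Thus the square matrix $(\int Y'\partial u)$ is $o(1)$ plus a diagonal matrix with entries $a_jc_*$ and $1$. Hence $\nabla\mathcal J=0$ forces $k_v+Y=0$.

(iii) Outside $B_j$ we have $Z_{nj}=O(\sigma)$. Also $\int_{\mathbb R^2}W_jZ_{nj}(x-\xi_j)_n=8\pi\delta_j$. So (3.3), (4.1), (4.2) and (4.4) give
$$c_*c_{nj}=-8\pi a_j\delta_j\,\partial_{x_n}\psi_j(\xi_j)+O(\sigma^{3/2}).$$
In particular $c_{nj}=O(\sigma)$. Furthermore $\int v_l\,\partial_{nj}u=O(\sigma)$, and the $K$-part of $k_v+Y$ is $o(1)$. Therefore $\partial_{nj}\mathcal J=a_jc_*c_{nj}+o(\sigma)$. Divide by $\delta_j\asymp\sigma/\lambda$.

(iv) The matrix in (ii) gives
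$$v\cdot\nabla_v\mathcal J=\int k_vv+o(\tau^4)+O(\tau|Y|).$$
This is negative by Lemma 6, because $|Y|\le C\lambda^{-4/5}=o(\tau^3)$. ∎

## 5. Existence

To prove Theorem 2 it suffices to find critical points of $\mathcal J$ that have the stated locations and satisfy
$$\theta_j\to\theta_0,\qquad G(\xi_i,\xi_j)\to0\quad(i\ne j). \tag{5.1}$$
Indeed, Lemma 4 then gives $\lambda|\xi_i-\xi_j|\to\infty$ and $\delta_j/\bar\delta\to1$. By (3.1), Lemma 6 and (4.4), $u=\sum_ja_j\mathcal B_{\xi_j}+o(1)$ uniformly.

### Proof of Theorem 2(A)

Put $\kappa_j=\max_{A_j}\kappa$. Let $(\xi,v)$ maximize $\mathcal J$ over the compact set where $\xi$ is admissible, $\hat\xi_j\in A_j$ and $\|v\|_2\le\tau$. By Proposition 7(iv), $\|v\|_2<\tau$. By Proposition 7(i), $\xi$ minimizes $\varphi$ up to $o(1/\lambda)$.

Compare $\xi$ with the configuration at depth $\theta_0/\lambda$ over fixed distinct points $P_j\in A_j$, with $\kappa(P_j)$ arbitrarily close to $\kappa_j$. By Lemma 4(c), all interactions in that configuration are $O(\lambda^{-2})$. So are the interactions between centres of opposite sign in $\xi$. Lemma 4(d) then gives
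$$\sum_j\big(h(\theta_j)-h(\theta_0)\big)+\frac1\lambda\sum_j\big(\kappa(\hat\xi_j)h_1(\theta_j)-\kappa_jh_1(\theta_0)\big)+\sum_{i\ne j,\ a_i=a_j}G(\xi_i,\xi_j)\le o(\lambda^{-1}).$$
The first and third terms are nonnegative and the second is $O(1/\lambda)$. This proves (5.1).

Since $h_1(\theta_0)=-4\theta_0$, the inequality now gives $\sum_j(\kappa_j-\kappa(\hat\xi_j))\le o(1)$. So $\kappa(\hat\xi_j)\to\kappa_j$, and $\hat\xi_j$ is not an endpoint of $A_j$. By (5.1), no admissibility constraint is active. The maximum is therefore a critical point. ∎

### Proof of Theorem 2(C)

The axis is normal to $\partial\Omega$ at each $P_j$. Maximize $\mathcal J$ over $\xi_j=P_j-\theta_j\nu(P_j)/\lambda\in\Sigma$ and over those $v$ with $\|v\|_2\le\tau$ that are even under the reflection. As above, (5.1) holds and the maximum is interior to this set. By uniqueness in the construction, $\mathcal J$ is invariant under simultaneous reflection of $\xi$ and $v$. Hence its full gradient vanishes at the maximum. ∎

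### Proof of Theorem 2(B)

Put $y=(\theta_j-\theta_0)_j\in\mathbb R^m$ and $I=\sum_{i\ne j}G(\xi_i,\xi_j)$. Let $\mathcal N$ be the compact set of $(\xi,v)$ such that $|y|\le\rho$, $\|v\|_2\le\tau$, and the $\hat\xi_j$ lie on $\Gamma$ in cyclic order with consecutive arclength gaps $\ell_j/\lambda\ge M/\lambda$.

By (2.4) we can fix $M$ large so that, for all small $\rho$,
$$0.9\le\frac{\ell^2\gamma_\theta(\ell+\mathrm i\theta')}{8(1+\theta_0)^2}\le1.1\qquad\text{if }\ell\ge M\text{ and }|\theta-\theta_0|,|\theta'-\theta_0|\le\rho .$$
The constants below do not depend on $\rho$.

*Neighbours dominate the interaction.* By Jensen's inequality, with cyclic indices,
$$\sum_j(\ell_j+\dots+\ell_{j+n-1})^{-2}\le n^{-2}\sum_j\ell_j^{-2}.$$
Also $\frac{1.1}{0.9}\sum_{n\ge2}n^{-2}<0.8$. By Lemma 4(e), the non-neighbouring pairs therefore contribute to $I$ at most $0.8$ times as much as the neighbouring pairs, up to $o(1)$. Neighbours have opposite signs, so
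$$\sum_{i\ne j}a_ia_jG(\xi_i,\xi_j)\le-I/9+o(1).$$

*Estimates for the reduced energy.* Set $\Psi=(C_\varepsilon-\mathcal J)/(4\pi)+4m\log\lambda-mh(\theta_0)$. On $\mathcal N$,
$$\Psi=\sum_j\big(h(\theta_j)-h(\theta_0)\big)+\sum_{i\ne j}a_ia_jG(\xi_i,\xi_j)+o(1)\le C|y|^2-I/9+o(1).$$
Let $\mathcal D\subset\mathcal N$ be the set where the $\hat\xi_j$ are fixed equally spaced points. It is a product of balls in $(y,v)$. On $\mathcal D$ we have $\Psi\ge-\beta$ for some $\beta=o(1)$. Put $\mathcal N^+=\mathcal N\cap\{\Psi\ge-\beta\}$. Then
$$I\le C|y|^2+o(1)\quad\text{on }\mathcal N^+. \tag{5.2}$$

As a function of $\theta_j$, the quantity $H(\xi_j,\xi_j)+4\log\lambda$ converges uniformly to $h$. Its second derivative is bounded, by Lemma 4(a) and harmonicity of $H$ in each variable. So its first derivative converges to $h'$. The gradient estimate for positive harmonic functions gives $|\partial_{\theta_j}G(\xi_i,\xi_j)|\le CG(\xi_i,\xi_j)$. By Proposition 7(iii),
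$$\partial_{\theta_j}\Psi=h'(\theta_j)+O(I)+o(1).$$
With (5.2) and $h''(\theta_0)>0$, this yields, for small $\rho$,
$$y\cdot\nabla_y\Psi\ge c|y|^2-o(1)\quad\text{on }\mathcal N^+. \tag{5.3}$$
If some $\ell_j=M$, then $I\ge cM^{-2}$. Fix $\rho$ so small that (5.2) excludes this on $\mathcal N^+$.

*The topological argument.* We use Ważewski's retraction principle. Consider the ascending gradient flow of $\Psi$ in the coordinates $(y,\hat\xi,v)$. A trajectory starting in $\mathcal D$ remains in $\mathcal N^+$ until it reaches $|y|=\rho$ or $\|v\|_2=\tau$. By (5.3) and Proposition 7(iv), it crosses these faces transversally outwards.

Suppose that every trajectory from $\mathcal D$ reached one of these faces. The hitting time would then be continuous. The $(y,v)$-component of the hitting point would retract a product of balls onto its boundary, which is impossible.

So some trajectory stays in the compact set $\mathcal N^+$ for all time, and $\mathcal N^+$ contains a critical point. At that point (5.3) gives $y\to0$, and (5.2) gives $I\to0$. This is (5.1). ∎

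### Proof of Theorem 1(a)

If $pq=0$, use Theorem 2(A) with all $A_j$ equal to one boundary component. If $p=q$, use Theorem 2(B). In the remaining cases $\Omega$ is not a disc, and by Theorem 2(A) it suffices to find two disjoint peaks. If $\partial\Omega$ is disconnected, take two components.

Otherwise $\partial\Omega$ is a Jordan curve other than a circle. Let $P_-$ and $P_+$ be minimum and maximum points of $\kappa$. The four-vertex theorem says that $\kappa$ cannot be weakly monotone on both arcs from $P_-$ to $P_+$ (see [8, §§1–3]). So one of these arcs contains a point $P$, followed by a point $P'$, with $\kappa(P)>\kappa(P')$.

The points $P_-$ and $P'$ divide $\partial\Omega$ into two arcs, one containing $P$ and the other containing $P_+$. Both are peaks. Shortening them slightly makes them disjoint. ∎

## 6. The disc

We prove Theorem 3, which implies Theorem 1(b). By scaling, let $\Omega$ be the unit disc. Consider a sequence of $\eta$-layer solutions with $\eta\to0$, $\varepsilon\to0$ and $\lambda\to\infty$.

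Write $\hat\xi_j=\zeta_j=e^{\mathrm i\alpha_j}$ with $\alpha_1<\dots<\alpha_m<\alpha_1+2\pi$. Extend the indices to $\mathbb Z$ by $\alpha_{j+m}=\alpha_j+2\pi$ and $a_{j+m}=a_j$. Let $\ell=\min_j(\alpha_{j+1}-\alpha_j)$. Then $\lambda\ell\to\infty$.

**Step 1: a conserved quantity.** In polar coordinates put
$$\Pi(\alpha)=\int_0^1\Big(\frac{u_r^2}2-\frac{u_\alpha^2}{2r^2}-F(u)\Big)r\,dr+\frac\lambda2u(1,\alpha)^2 .$$
Integration by parts gives
$$\Pi'(\alpha)=-\int_0^1(\Delta u+f(u))u_\alpha\,r\,dr+(u_r+\lambda u)u_\alpha\big|_{r=1}=0 .$$
We evaluate $\Pi$ on the radii $\alpha=(\alpha_k+\alpha_{k+1})/2$. On them, $r_j\ge c(\ell+1-r)$ for all $j$.

**Step 2: the gradient on these radii.** Separation of variables gives
$$G(x,y)=4\log\Big|\frac{1-x\bar y}{x-y}\Big|+4\int_0^1t^{\lambda-1}\operatorname{Re}\frac{1+tx\bar y}{1-tx\bar y}\,dt .$$
With $D=\partial_{x_1}-\mathrm i\partial_{x_2}$,
$$DG(x,y)=\frac{4(1-|y|^2)}{(1-x\bar y)(y-x)}+8\int_0^1\frac{t^\lambda\bar y\,dt}{(1-tx\bar y)^2}.$$
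We have $|1-tx\bar y|\ge\max(1-t,|x-y|/2)$ and $1-|y|^2\le2|1-x\bar y|$. Hence $|DG|\le C/|x-y|$. For $x$ on the chosen radii and $y\in B_j$, the same formula gives
$$DG(x,y)=8\big(d(y)+\lambda^{-1}\big)\frac{\bar\zeta_j}{(1-x\bar\zeta_j)^2}+O(\lambda^{-2}r_j^{-3}). \tag{6.1}$$

Define $W_j$ with $\delta_j=\bar\delta$. By the definition of a layer solution and Lemma 4, $u$ is bounded on $\Omega'$, and on $B_j$
$$f(u)=a_jW_j\big(1+o(1)+O(\lambda r_j)\big)+O(\varepsilon^2).$$
Thus $\|f(u)-a_jW_j\|_{L^1(B_j)}\to0$.

Let $u_0=\mathcal G(f(u)1_{\Omega'})$. Lemma 4(b) gives $|u-u_0|\le C\omega$ outside $\bigcup_j2B_j$. So $|u|\le C\omega+\|u_0\|_\infty$ on $\Omega'$. By (2.2),
$$\|u_0\|_\infty\le C\varepsilon^2(\lambda^{-1}+\|u_0\|_\infty).$$
Since $\varepsilon\to0$, it follows that $|u|\le C\omega$ on $\Omega'$. The bound on $DG$ then gives
$$|Du_0|\le C\varepsilon^2\lambda^{-1}\sum_{j=1}^m(1+|\log r_j|).$$
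Integrating (6.1) against $f(u)/(8\pi)$ over the $B_j$, we obtain on the chosen radii
$$Du=\frac{8(1+\theta_0)}\lambda\sum_{j=1}^m\frac{a_j\bar\zeta_j}{(1-x\bar\zeta_j)^2}+o(1)\,\lambda^{-1}\sum_{j=1}^mr_j^{-2}. \tag{6.2}$$

**Step 3: the balance law.** On these radii $\int_0^1r_j^{-4}dr\le C\ell^{-3}$ and $\int_0^1F(u)\,dr\le C\varepsilon^2\lambda^{-2}\ell^{-1}$. At $r=1$ we have $\lambda u^2=u_r^2/\lambda=O(\lambda^{-3}\ell^{-4})$. Consequently
$$\Pi=\frac12\operatorname{Re}\int_0^1(xDu)^2\,\frac{dr}r+o(\lambda^{-2}\ell^{-3}),$$
and here $Du$ may be replaced by the main term of (6.2).

Put $x=e^{\mathrm iz}$ with $z=\alpha+\mathrm it$. Then
$$-\sum_{j=1}^m\frac{a_jx\bar\zeta_j}{(1-x\bar\zeta_j)^2}=\sum_{j=1}^m\frac{a_j}{4\sin^2((z-\alpha_j)/2)}=\sum_{j\in\mathbb Z}\frac{a_j}{(z-\alpha_j)^2}=:\Theta(z),$$
and $\operatorname{Re}\int_0^\infty\Theta^2dt=\frac12\int_{\mathbb R}\Theta^2dt$. We may integrate termwise, because $\sum_j|z-\alpha_j|^{-2}$ is square integrable in $t$.

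By residues, $\int_{\mathbb R}(z-\alpha_j)^{-2}(z-\alpha_{j'})^{-2}dt$ equals $4\pi|\alpha_j-\alpha_{j'}|^{-3}$ if $\alpha$ separates $\alpha_j$ from $\alpha_{j'}$, and equals $0$ otherwise. So, on the $k$-th radius,
$$\lambda^2\ell^3\,\Pi=128\pi(1+\theta_0)^2\,T_k+o(1),\qquad T_k=\sum_{j\le k<j'}\frac{a_ja_{j'}\,\ell^3}{(\alpha_{j'}-\alpha_j)^3}.$$
By Step 1,
$$T_k-T_l\to0\quad\text{for all }k,l. \tag{6.3}$$

**Step 4: the possible signs.** Put $g_k=(\alpha_{k+1}-\alpha_k)/\ell\ge1$ and $b_k=a_ka_{k+1}$. There are $n$ pairs $j\le k<j'$ with $j'-j=n$, and each has $\alpha_{j'}-\alpha_j\ge(g_k+n-1)\ell$. Hence
$$|T_k-b_kg_k^{-3}|\le S(g_k),\qquad S(g)=\sum_{n\ge2}\frac n{(g+n-1)^3}.$$
The function $S$ is decreasing and convex. In terms of Riemann's zeta function,
$$S(1)=\zeta(2)-1<0.645,\qquad S(2)=\zeta(2)-\zeta(3)-\tfrac18<0.318 .$$

We claim that $S(g)-g^{-3}<\frac13$ for all $g\ge1$. This is clear for $g\ge2$. On $[1,2]$, bound $g^{-3}$ from below by its tangent line at $2$. The convex function $S(g)-\frac18-\frac3{16}(2-g)$ is less than $\frac13$ at both endpoints, which proves the claim.

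Choose $k$ with $g_k=1$. Then $b_kT_k\ge1-S(1)>0.355$. If $b_l=-b_k$ for some $l$, then
$$b_kT_l\le S(g_l)-g_l^{-3}<\tfrac13,$$
which contradicts (6.3). So all the products $a_la_{l+1}$ are equal, and the signs are constant or alternating. ∎
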